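\documentclass[twoside, a4paper, 12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath, amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\de}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\title{On the number of critical values at infinity of a polynomial in two variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwo\'zdziewicz proved that a polynomial whose zero curve has $n$ branches at infinity has at most $n$ nonzero critical values at infinity,
and asked whether this bound can be attained. We show that it is attained for every $n \geq 2$, and that the $n$ values can be prescribed arbitrarily.
For polynomials with a rational general fiber the sharp bound is $n - 1$.
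\end{abstract}

\textbf{Introduction.}\\

Let $f \in \C[x, y]$ be a non-constant polynomial. The map $f : \C^2 \to \C$ can fail to be a locally trivial fibration near a value which is not critical,
because the fibers can degenerate at infinity; a standard example is $x^2y + x$ (see [B]). The values where such a degeneration occurs are called
critical values at infinity, or irregular values. They form a finite set $\Lambda(f)$ (see [S], [HL], [Du]), and its size has been estimated in terms of the degree of $f$,
of its Newton polygon, and of the places at infinity of its fibers (see [LO], [GP], [A]).

Let $n$ be the number of branches at infinity of the curve $f = 0$, counted without multiplicities. If $n = 1$ then $f$ has no nonzero critical values at infinity,
by a theorem of Moh (see [Mo] and [E]). For arbitrary $n$ Gwo\'zdziewicz proved in [G] that $\Lambda(f)$ has at most $n$ nonzero elements.
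He asked whether there is a polynomial for which it has exactly $n$.

Moh's theorem suggests that the right bound could be $n - 1$. We show that the case $n = 1$ is the only exception.\\

\textbf{Theorem on prescribed values.} \textit{Let $n \geq 2$ and let $a_1, \dots, a_n$ be distinct nonzero complex numbers. There is a polynomial $f \in \C[x,y]$
of degree less than $26n$ such that all fibers of $f$ are reduced and irreducible, the curve $f = 0$ has exactly $n$ branches at infinity, and
$\Lambda(f) = \{a_1, \dots, a_n\}$.}\\

So the largest possible number of nonzero critical values at infinity is $0$ for $n = 1$ and $n$ for all $n \geq 2$. The smaller bound does hold in genus zero.\\

\textbf{Theorem on rational polynomials.} \textit{If a general fiber of $f$ is an irreducible rational curve and $f = 0$ has $n$ branches at infinity, then $\Lambda(f)$ has at most
$n - 1$ nonzero elements. This bound is attained for every $n$.}\\

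Our examples are cubic in $y$. One of them has degree $7$, has no critical points, has only irreducible fibers, and is not a coordinate. Polynomials with the last three
properties are of interest because of the Jacobian conjecture (see [K2]). The earlier examples known to us, due to Brian\c{c}on and to Artal Bartolo, Cassou-Nogu\`es and Luengo
(see [ACL]), have degree at least $9$.

The tools we use are familiar. Critical values at infinity were detected by a discriminant in [H]. Our change of variables is an affine modification in the sense of [KZ].
The proof of the second theorem uses dicritical curves as in [LW] and the count of components of fibers from [K1].\\

\textbf{Critical values at infinity.}\\

Let $d = \deg(f)$ and let $F(X, Y, Z)$ be the homogenization of $f$. Denote by $C_t$ the fiber $f = t$ and by $\overline{C}_t$ the projective curve $F - tZ^d = 0$.
A \textit{branch at infinity} of $C_t$ is a place of one of its irreducible components at which $x$ or $y$ has a pole.

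All the curves $\overline{C}_t$ meet the line $Z = 0$ in the same finite set $\Sigma$. For $p \in \Sigma$ let $\mu_p(t)$ be the Milnor number of $\overline{C}_t$ at $p$
(it is infinite if the germ is not reduced). The function $\mu_p(t)$ takes its minimal value $\mu_p^{\rm gen}$ for all but finitely many $t$. Put
$$\la(t) = \sum_{p \in \Sigma} (\mu_p(t) - \mu_p^{\rm gen}).$$
A number $t$ is a \textit{critical value at infinity} if $\la(t) > 0$. For polynomials with isolated critical points this is equivalent to the topological definition
(see [HL], [Du]). Clearly $\Lambda(\al f + \be) = \al\Lambda(f) + \be$ for $\al \in \C^*, \ \be \in \C$.

The Euler characteristic of a reduced projective plane curve of degree $d$ is $3d - d^2$ plus the sum of its Milnor numbers (see [Di], Chapter 5).
Denote by $\mu(C_t)$ the sum of the Milnor numbers of the affine curve $C_t$. Then for all reduced fibers
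$$\chi(C_t) - \mu(C_t) = \chi_0 + \la(t), \eqno(1)$$
where $\chi_0$ does not depend on $t$.

We will also need Teissier's formula (see [T]). If $p = (x_0, u_0)$ is a point of a reduced curve $P(x, u) = 0$ with the Milnor number $\mu_p$, and $u_0$ is a root of $P(x_0, u) \not\equiv 0$ of
multiplicity $i_p$, then the intersection number of $P$ and $\de P/\de u$ at $p$ is
$$I_p(P, \de P/\de u) = \mu_p + i_p - 1. \eqno(2)$$

\textbf{A family of polynomials cubic in $y$.}\\

Take $A, \ \rho, \ b \in \C[x]$. Let $D = \deg(A)$ and let $x_1, \dots, x_r$ be the distinct roots of $A$. Assume that

(a) $D$ is not divisible by $3$ and every root of $A$ has odd multiplicity;

(b) $\deg(b) < D$, $b$ is relatively prime to $A$, and $b^2 \equiv \rho \pmod A$;

(c) $3\deg(\rho) < 2D$.

\noindent Denote by $R$ the remainder of $2b^3$ modulo $A$. Then $R^2 \equiv 4\rho^3 \pmod A$, so
$$R^2 - 4\rho^3 = AS, \quad S \in \C[x].$$
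From (c) and $\deg(R) < D$ we get $\deg(S) < D$. Our last assumption is

(d) $S \neq 0$.

Now put
$$u = Ay - 2b, \qquad f = {u^3 - 3\rho u + R\over A}. \eqno(3)$$
Expanding, we obtain
$$f = A^2y^3 - 6Aby^2 + (12b^2 - 3\rho)y + {R + 6\rho b - 8b^3\over A}.$$
The last numerator is congruent to $2b^3 + 6b^3 - 8b^3 = 0$ modulo $A$. So $f$ is a polynomial, and its degree is $2D + 3$.
On the line $x = x_i$ we have
$$f(x_i, y) = 9b(x_i)^2y + {\rm const}, \quad b(x_i) \neq 0. \eqno(4)$$
Hence no fiber contains a vertical line, and every fiber meets the line $x = x_i$ transversally in exactly one point, which is a smooth point of the fiber.

Let $U = \C \setminus \{x_1, \dots, x_r\}$. The functions $x, \ u$ are coordinates on $U \times \C$, and in these coordinates $C_t$ is given by
$$P_t(x, u) = u^3 - 3\rho u + R - tA = 0.$$
The discriminant of $P_t$ with respect to $u$ is
$$-27\big((R - tA)^2 - 4\rho^3\big) = -27AQ_t, \quad \mbox{where } \ Q_t = At^2 - 2Rt + S.$$
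The degree of $Q_t$ is $D$ for $t \neq 0$, while $Q_0 = S$ is a nonzero polynomial of a smaller degree. In particular the discriminant never vanishes identically, and all fibers of $f$ are reduced.

Since $R(x_i) = 2b(x_i)^3 \neq 0$, we can write
$$Q_t(x_i) = -2R(x_i)(t - c_i), \quad \mbox{where } \ c_i = {S(x_i)\over 2R(x_i)}. \eqno(5)$$

\underline{The set $\Lambda(f)$.}\\

\textbf{Lemma on values.} $\Lambda(f) = \{0, c_1, \dots, c_r\}$.\\
\textbf{Proof.} Denote by $N(t)$ the number of roots of $Q_t$ in $U$, counted with multiplicities. Over a point $\xi \in U$ the curve $C_t$ has $3 - \sum (i_p - 1)$ points, where the sum is
taken over these points $p$. Over each $x_i$ it has one point. Since $\chi(U) = 1 - r$,
$$\chi(C_t) = r + 3(1 - r) - \sum_p (i_p - 1),$$
where now $p$ runs over all points of $C_t$ above $U$. All singular points of $C_t$ are among them by (4).

The polynomial $P_t$ is monic in $u$. So the order of its discriminant at $\xi$ is the sum of $I_p(P_t, \de P_t/\de u)$ over the points $p$ above $\xi$. By (2) this gives
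$\sum_p (\mu_p + i_p - 1) = N(t)$, and therefore
$$\chi(C_t) - \mu(C_t) = 3 - 2r - N(t). \eqno(6)$$
For a general $t$ we have $N(t) = D$ by (5), and $\la(t) = 0$. Comparing (6) with (1) we find that for every $t$
$$\la(t) = D - N(t) = (D - \deg(Q_t)) + \sum_{i = 1}^r \ord_{x_i}(Q_t).$$
All summands on the right are non-negative. The first one is positive exactly when $t = 0$, and $\ord_{x_i}(Q_t) > 0$ exactly when $t = c_i$. $\Box$\\

\underline{Irreducibility of the fibers.}\\

\textbf{Lemma on irreducibility.} If $t \neq 0$ then $C_t$ is irreducible and has exactly one branch on which $x$ has a pole. The same is true for $t = 0$ if $\deg(R)$ is not divisible by $3$ and
$3\deg(\rho) < 2\deg(R)$.\\
\textbf{Proof.} Let $m = \deg(R - tA)$. In both cases $m$ is not divisible by $3$ and $3\deg(\rho) < 2m$. Give $x$ the weight $3$ and $u$ the weight $m$.
The weight of $\rho u$ is less than $3m$, so the leading form of $P_t$ is $u^3 - \gamma x^m$ with $\gamma \in \C^*$. Hence the roots of $P_t$, expanded in decreasing powers of $x$, start with
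$\gamma^{1/3}x^{m/3}$. As $m/3$ is not an integer, these three roots are conjugate, i.e. $P_t$ is irreducible over $\C((x^{-1}))$. Thus $P_t$ is irreducible and defines one branch over $x = \infty$.
It remains to recall that $C_t$ has no vertical components. $\Box$\\

\underline{Branches at infinity.}\\

\textbf{Lemma on branches.} If $t \not\in \Lambda(f)$ then $C_t$ has exactly $r + 1$ branches at infinity.\\
\textbf{Proof.} There is one branch over $x = \infty$ because $t \neq 0$. Over $U$ the function $u$ has no poles, and hence $y = (u + 2b)/A$ has none.
So we should show that there is exactly one branch at infinity over each $x_i$.

Put $\be = b(x_i) \neq 0$. Then
$$P_t(x_i, u) = u^3 - 3\be^2u + 2\be^3 = (u + 2\be)(u - \be)^2.$$
By Hensel's lemma $P_t = P'P''$ over $\C[[x - x_i]]$, where $P'$ and $P''$ are monic in $u$ and reduce to $u + 2\be$ and $(u - \be)^2$.
The point of $C_t$ on the line $x = x_i$ has $u = -2\be$ by (3). So the branch defined by $P'$ is the branch of $C_t$ through this point, and it is not at infinity.

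On the roots of $P''$ the function $u + 2b$ takes the value $3\be \neq 0$ at $x_i$, and so $y$ has a pole. The resultant of $P'$ and $P''$ is a unit.
Hence the discriminant of $P''$ has the same order at $x_i$ as $AQ_t$. Since $t \neq c_i$, this order is $\ord_{x_i}(A)$, which is odd by (a).
Therefore the quadratic polynomial $P''$ is irreducible over $\C((x - x_i))$ and defines a single branch. $\Box$\\

Thus a general fiber has $r + 1$ branches at infinity and there is room for $r + 1$ critical values at infinity. We will now choose $A, \ \rho, \ b$ so that these values
are distinct and lie where we want them.\\

\textbf{Polynomials with prescribed critical values at infinity.}\\

Let $a_1, \dots, a_n$ be as in the first theorem. It is enough to find a polynomial $f$ of the form (3), with $r = n - 1$, $\deg(f) < 26n$ and irreducible fibers, such that
$$\al\Lambda(f) + \be = \{a_1, \dots, a_n\} \quad \mbox{for some } \ \al \in \C^*, \ \be \in \C. \eqno(7)$$
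Indeed, all $a_j$ are nonzero, so $-\be/\al \not\in \Lambda(f)$. By Lemma on branches the curve $\al f + \be = 0$ has $n$ branches at infinity, and $\al f + \be$ is the required polynomial.\\

\underline{The case $n = 2$.}\\

Take
$$A = x^5, \quad \rho = 1 + 4x, \quad b = 1 + 2x - 2x^2 + 4x^3 - 10x^4.$$
Here $b$ is the beginning of the Taylor series of $\rho^{1/2}$, so conditions (a), (b), (c) hold. Reducing $2b\rho$ modulo $x^5$ we get
$$R = 2(1 + 6x + 6x^2 - 4x^3 + 6x^4), \qquad S = 4(24 + 88x - 48x^2 + 36x^3).$$
So (d) holds, $c_1 = 24$, and $\Lambda(f) = \{0, 24\}$. Since $\deg(R) = 4$ and $\deg(\rho) = 1$, all fibers are irreducible. The degree of $f$ is $13$.
Any two distinct numbers are the images of $0$ and $24$ under an affine map, which gives (7).\\

\underline{The case $n \geq 3$.}\\

Here we give $A$ one root of a large multiplicity. This leaves enough freedom in $\rho$ to control the values $c_i$ at the other roots by linear equations.

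Put $k = n - 2 \geq 1$. Let $M = 12k - 1$ if $k \equiv 2 \pmod 3$ and $M = 12k + 1$ otherwise. Then $M$ is odd and neither $M$ nor $M + k$ is divisible by $3$.
Choose $k$ distinct roots $\zeta_1, \dots, \zeta_k$ of $x^M - 1$ and put
$$B = \prod_{j = 1}^k (1 - x/\zeta_j), \qquad E = {1 - x^M\over B}, \qquad K = {M + 1\over 2}.$$
Then $E$ is a polynomial and $E(0) = 1$. For an arbitrary polynomial $q$ of degree less than $k$ define
$$\ep = x^KBq, \qquad A = x^MB, \qquad \rho = 1 + \ep, \qquad b = 1 - 2x^M + {\ep\over 2}.$$

Let us check the conditions. The roots of $A$ are $0, \zeta_1, \dots, \zeta_k$, so $r = n - 1$, $D = M + k$, and (a) holds.
The degree of $\ep$ is at most $K + 2k - 1$, which is $8k - 1$ if $M = 12k - 1$ and $8k$ if $M = 12k + 1$. In both cases
$$3\deg(\rho) < 2M. \eqno(8)$$
This gives (c) and shows that $\deg(b) = M < D$. Since $2K > M$, the polynomial $\ep^2$ is divisible by $x^M$. Also $B$ divides $\ep$ and $x^M - 1$. Hence
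$$b^2 \equiv 1 + \ep, \quad 2b^3 \equiv 2 + 3\ep \pmod{x^M}, \qquad b \equiv -1, \quad \rho \equiv 1 \pmod B.$$
Together with $b(0) = 1$ this proves (b).

The polynomial $2 - 4x^M + 3\ep$ has degree $M < D$ and is congruent to $2b^3$ both modulo $x^M$ and modulo $B$. Therefore
$$R = 2 - 4x^M + 3\ep.$$
By (8) and Lemma on irreducibility all fibers of $f$ will be irreducible. Next,
$$R^2 - 4\rho^3 = -16x^M(1 - x^M) - 24x^M\ep - 3\ep^2 - 4\ep^3,$$
and after division by $A = x^MB$ we obtain
$$S = -16E - 24x^Kq - xBq^2(3 + 4\ep).$$
In particular $S(0) = -16$, and (d) holds.

We have $R(0) = 2$ and $R(\zeta_j) = -2$. So formula (5) gives the value $-4$ at the root $0$ and the value $4E(\zeta_j) + 6\zeta_j^Kq(\zeta_j)$ at the root $\zeta_j$. By Lemma on values
$$\Lambda(f) = \{0, \ -4\} \cup \{4E(\zeta_j) + 6\zeta_j^Kq(\zeta_j) \ | \ j = 1, \dots, k\}.$$

Put $\be = a_1$ and $\al = (a_1 - a_2)/4$. The map $t \mapsto \al t + \be$ sends $0$ to $a_1$ and $-4$ to $a_2$. By Lagrange interpolation there is a polynomial $q$ of degree less than $k$ for which
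$$4E(\zeta_j) + 6\zeta_j^Kq(\zeta_j) = {a_{j + 2} - \be\over\al}, \quad j = 1, \dots, k.$$
For this $q$ we have (7). Finally, $\deg(f) = 2(M + k) + 3 \leq 26k + 5 < 26n$. Theorem on prescribed values is proved. $\Box$\\

\underline{An example of degree $7$.}\\

Take $A = x^2 - 1, \ \rho = 1, \ b = x$. Then $R = 2x, \ S = 4$, conditions (a)--(d) hold, and
$$f = (x^2 - 1)^2y^3 - 6x(x^2 - 1)y^2 + (12x^2 - 3)y - 8x.$$
By the three lemmas $\Lambda(f) = \{0, 1, -1\}$, all fibers are irreducible, and every fiber $C_t$ with $t \neq 0, \pm 1$ has three branches at infinity.
So already $f - 2$ attains the bound of [G] for $n = 3$.

This polynomial has no critical points. Indeed, $\de f/\de y = 3(u^2 - 1)$, which is equal to $9$ on the lines $x = \pm 1$. Outside of these lines $x, \ u$ are coordinates and
$f = (u^3 - 3u + 2x)/(x^2 - 1)$. On the curves $u = 1$ and $u = -1$ this function is equal to $2/(x + 1)$ and $2/(x - 1)$, and the derivatives of these restrictions have no zeros.

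By (6) a general fiber has Euler characteristic $-3$. Having three branches at infinity, it is a curve of genus one. So $f$ is not a coordinate, and the assumption of Theorem on rational polynomials
cannot be relaxed even to genus one.\\

\textbf{Remark.} We do not claim that the degrees obtained here are the smallest possible. In particular we do not know whether a polynomial of degree less than $7$ which is not a coordinate can have
no critical points and only irreducible fibers.\\

\textbf{Rational polynomials.}\\

Assume now that a general fiber of $f$ is irreducible and rational, and that $f = 0$ has $n$ branches at infinity.

Blow up the base points of the pencil $F - tZ^d$, and only the base points, until none is left. We obtain a smooth projective surface $V \supset \C^2$ and a morphism $\pi : V \to \PP^1$ which extends $f$.
Its fibers are connected and a general fiber is $\PP^1$. The boundary $\Delta = V \setminus \C^2$ is a tree of smooth rational curves with normal crossings, and it contains the fiber $\pi^{-1}(\infty)$.

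A component of $\Delta$ is called \textit{dicritical} if $\pi$ is not constant on it. Let $H_1, \dots, H_\delta$ be these components. Each of them meets the connected curve $\pi^{-1}(\infty)$, and $\Delta$ has no cycles.
This has three consequences.

First, $H_j$ meets $\pi^{-1}(\infty)$ in one point only, so the restriction of $\pi$ to $H_j$ is a polynomial $h_j$ in one variable.
Second, two dicritical curves do not meet over a finite value.
Third, for $c \in \C$ a connected union of boundary components of $\pi^{-1}(c)$ meets $H_1 \cup \dots \cup H_\delta$ in at most one point.

Suppose that $c \in \C$ is not a critical value of any $h_j$ and that $\pi^{-1}(c)$ contains no component of $\Delta$. Then $\pi^{-1}(c)$ meets $\Delta$ transversally, only at smooth points of $\Delta$, and it has $\deg(h_j)$ points on $H_j$.
So at infinity $V \to \PP^2$ is an embedded resolution of $\overline{C}_c$ with the same combinatorial data as for a general fiber, and $\la(c) = 0$. It remains to count the values of the two exceptional kinds.\\

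\underline{Critical values of the polynomials $h_j$.}\\

Let $s_j$ be the number of distinct roots of $h_j$. These roots account for $\deg(h_j) - s_j$ of the $\deg(h_j) - 1$ roots of $h_j'$. So $h_j$ has at most $s_j - 1$ nonzero critical values.

Let $p \in H_j$ be a root of $h_j$ and let $T_p$ be the connected component of $\Delta \cap \pi^{-1}(0)$ which contains $p$ (possibly $T_p = \{p\}$). By the consequences listed above the sets $T_p$ for different $p$ are disjoint.
The fiber $\pi^{-1}(0)$ is connected and is not contained in $\Delta$. Hence $T_p$ meets the closure of a component of $C_0$, which gives a branch at infinity of $C_0$. Therefore $\sum s_j \leq n$,
and the polynomials $h_j$ have at most $n - \delta$ nonzero critical values altogether.\\

\underline{Fibers which contain boundary components.}\\

We use two standard facts about fibrations with the general fiber $\PP^1$ on a smooth projective surface (see [Mi], Chapter 3). A reducible fiber contains a $(-1)$-curve, and if it contains only one such curve then this curve has multiplicity at least $2$.
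Also, the Picard number of the surface is $2 + \sum (m_c - 1)$, where $m_c$ is the number of components of the fiber over $c \in \PP^1$.

For $c \in \C$ write $m_c = v_c + w_c$, where $v_c$ counts the components in $\Delta$ and $w_c \geq 1$ counts the components of $C_c$.
The Picard number of $V$ is the number of components of $\Delta$, that is $\delta + m_\infty + \sum v_c$. Comparing the two expressions we get
$$\sum_{c \in \C} (w_c - 1) = \delta - 1. \eqno(9)$$

The line $Z = 0$ lies in $\pi^{-1}(\infty)$, so a boundary component of a finite fiber is an exceptional curve. When this curve was created, the moving part of the pencil had a positive intersection with it.
Since it is not dicritical, one of its points was blown up later. Thus its self-intersection is at most $-2$.

Suppose that $v_c > 0$ and $w_c = 1$. Then the closure of $C_c$ is the only $(-1)$-curve of the reducible fiber $\pi^{-1}(c)$, so its multiplicity is at least $2$. This means that $f - c$ is a proper power of a polynomial,
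which is impossible because a general fiber of $f$ is irreducible. Hence $v_c > 0$ implies $w_c \geq 2$, and by (9) there are at most $\delta - 1$ such values $c$.

Adding the two estimates we see that $\Lambda(f)$ has at most $(n - \delta) + (\delta - 1) = n - 1$ nonzero elements.\\

\underline{Sharpness of the bound.}\\

Let $B \in \C[x]$ have $n - 1$ roots, all simple and nonzero, and take $f = B^2y + x$. This polynomial has no critical points.
If $t$ is not a root of $B$ then $C_t$ is the graph of $(t - x)/B^2$, a line with $n - 1$ points removed. It has $n$ branches at infinity and $\chi(C_t) = 2 - n$; this applies to $t = 0$.
If $B(t) = 0$ then $C_t$ is the disjoint union of such a graph and of the line $x = t$, so $\chi(C_t) = 3 - n$. By (1) the set $\Lambda(f)$ consists of the $n - 1$ roots of $B$.
Theorem on rational polynomials is proved. $\Box$\\

\begin{center}
{\bf References}
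\end{center}

\noindent [A] A. Assi, Meromorphic plane curves, Math. Z. 230 (1999), 165--183.

\noindent [ACL] E. Artal Bartolo, P. Cassou-Nogu\`es, I. Luengo Velasco, On polynomials whose fibers are irreducible with no critical points, Math. Ann. 299 (1994), 477--490.

\noindent [B] S. A. Broughton, Milnor numbers and the topology of polynomial hypersurfaces, Invent. Math. 92 (1988), 217--241.

\noindent [Di] A. Dimca, Singularities and Topology of Hypersurfaces, Universitext, Springer-Verlag, New York, 1992.

\noindent [Du] A. Durfee, Five definitions of critical point at infinity, Singularities (Oberwolfach, 1996), 345--360, Progr. Math. 162, Birkh\"auser, Basel, 1998.

\noindent [E] R. Ephraim, Special polars and curves with one place at infinity, Singularities, Part 1, 353--359, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., Providence, RI, 1983.

\noindent [G] J. Gwo\'zdziewicz, Ephraim's pencils, Int. Math. Res. Not. 2013, no. 15, 3371--3385.

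\noindent [GP] J. Gwo\'zdziewicz, A. P\l oski, Formulae for the singularities at infinity of plane algebraic curves, Univ. Iagel. Acta Math. 39 (2001), 109--133.

\noindent [H] H\`a Huy Vui, Sur la fibration globale des polyn\^omes de deux variables complexes, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 231--234.

\noindent [HL] H\`a Huy Vui, L\^e D\~ung Tr\'ang, Sur la topologie des polyn\^omes complexes, Acta Math. Vietnam. 9 (1984), 21--32.

\noindent [K1] S. Kaliman, Two remarks on polynomials in two variables, Pacific J. Math. 154 (1992), 285--295.

\noindent [K2] S. Kaliman, On the Jacobian conjecture, Proc. Amer. Math. Soc. 117 (1993), 45--51.

\noindent [KZ] S. Kaliman, M. Zaidenberg, Affine modifications and affine hypersurfaces with a very transitive automorphism group, Transform. Groups 4 (1999), 53--95.

\noindent [LO] L\^e V\u{a}n Th\`anh, M. Oka, Note on estimation of the number of the critical values at infinity, Kodai Math. J. 17 (1994), 409--419.

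\noindent [LW] L\^e D\~ung Tr\'ang, C. Weber, A geometrical approach to the Jacobian conjecture for $n = 2$, Kodai Math. J. 17 (1994), 374--381.

\noindent [Mi] M. Miyanishi, Open Algebraic Surfaces, CRM Monograph Series 12, Amer. Math. Soc., Providence, RI, 2001.

\noindent [Mo] T. T. Moh, On analytic irreducibility at $\infty$ of a pencil of curves, Proc. Amer. Math. Soc. 44 (1974), 22--24.

\noindent [S] M. Suzuki, Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\C^2$, J. Math. Soc. Japan 26 (1974), 241--257.

\noindent [T] B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, Ast\'erisque 7--8 (1973), 285--362.

\end{document}
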